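\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}

\numberwithin{equation}{section}

\begin{document}
\title{Cartan determinants and Galois coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan determinant conjecture predicts that an artinian ring of finite global dimension has Cartan determinant one. We prove it for right artinian rings admitting a triangular Galois covering whose group has trivial Whitehead group. For bound quiver algebras over a field of any characteristic, we also allow oriented cycles in the covering, provided that the relations transform each of them into only finitely many cycles of the quiver. This applies whenever the covering is positively graded, even if the grading does not descend. The proofs use the Dennis trace to distribute the sign of the determinant over classes of cycles. The general conjecture is not settled here.
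\end{abstract}

\maketitle

\section{Introduction}
The Cartan matrix of a right artinian ring of finite global dimension is invertible over the integers, so its determinant is $1$ or $-1$ (\cite{Ei}). According to the Cartan determinant conjecture, the second value never occurs. This is known in global dimension at most two (\cite{Z}), for serial rings (\cite{BFVZ}) and for quasi-hereditary rings (\cite{BF}). It was recently proved for representation-finite algebras (\cite{En,CG}). We refer to \cite{LSZ} for the current state of the problem and for its geometric analogues.

Several of these results rest on an argument of Wilson (\cite{Wi}, see also \cite{FZ}). A positive grading lifts the Cartan matrix to a matrix over $\Zbb[t]$. Its determinant is a unit of $\Zbb[t]$ which takes the value $1$ at $t=0$, hence also at $t=1$. Saor\'in (\cite{S}) introduced Cartan matrices with entries in a monoid ring and extended the argument to suitable gradings by aperiodic commutative monoids. The relations of an algebra, however, naturally define a \emph{noncommutative} grading, and much of it may be lost in a commutative quotient. For such a grading there is no determinant to evaluate.

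In this paper we replace the determinant by a trace. The graded Cartan matrix defines an element of a group $K_1$, and we apply to it the Dennis trace over the sphere spectrum. This attaches an element of $\Zbb/2$ to every class of cycles, and the sum of these elements is the sign of the Cartan determinant. If the ring has a Galois covering whose group $G$ has trivial Whitehead group, then only the cycles which lift to cycles of the covering contribute (Proposition \ref{sign}). It follows that the conjecture holds for every right artinian ring having such a covering without oriented cycles (Theorem \ref{artinian} and Corollary \ref{triangular}). No base field is needed for this. The condition on $G$ is known for large classes of groups, and it is conjectured for all torsion-free groups.

We then turn to the remaining cycles. For a bound quiver algebra of finite global dimension, we show that a \emph{finite} class of cycles never contributes to the sign. Hence the Cartan determinant is one as soon as all classes which lift to the covering are finite (Theorem \ref{main}). The link with cyclic homology that we use goes back to Igusa (\cite{I}). In positive characteristic, cyclic homology no longer computes the relevant Euler characteristic, and we correct this by passing to a quotient of an edgewise subdivision. As an application, the conjecture holds over any field for algebras with a positively graded Galois covering whose group has trivial Whitehead group, with no invariance assumed of the grading (Corollary \ref{coverings}).

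Our results fall short of the full conjecture. The method gives no information on an infinite class of cycles that lifts to the covering, and Remark \ref{limit} makes this precise.

The paper is organised as follows. In Section 2 we discuss gradings by categories and collect the facts we need on the Dennis trace. Section 3 contains the formula for the sign and the result on artinian rings. Section 4 deals with finite classes of cycles over finite dimensional algebras. In Section 5 we translate the results into the language of quivers and give examples.

\section{Preliminaries}

All rings have a unit, and modules are right modules unless stated otherwise. Morphisms in a category and paths in a quiver are composed from left to right. The source and the target of $x$ are denoted by $s(x)$ and $t(x)$. We regard a group as a category with one object.

\subsection{Gradings by categories}
Let $\Pi$ be a small category with objects $1,\ldots,n$. We call $\Pi$ \textbf{positive} if a composite $xy$ is an identity only when both $x$ and $y$ are identities. We write $\Pi_+$ for the set of non-identity morphisms. The ring $\Zbb\Pi$ has the morphisms of $\Pi$ as a basis, the product of non-composable morphisms being zero. A functor $h:\Pi\ra G$ to a group induces a ring homomorphism
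$$h_*:\Zbb\Pi\ra M_n(\Zbb G),\qquad x\mapsto h(x)E_{s(x),t(x)}.$$
For the trivial group we denote this map by $\varepsilon:\Zbb\Pi\ra M_n(\Zbb)$.

The \textbf{cyclic classes} of $\Pi$ are the classes of endomorphisms under the equivalence relation generated by $xy\approx yx$. If $\gamma$ is the class of $x$ and $d\geq1$, then the class $\gamma^d$ of $x^d$ depends only on $\gamma$. A functor $h:\Pi\ra G$ sends a cyclic class $\beta$ into a conjugacy class of $G$, and we write $h(\beta)=1$ if this is the class of the unit. In a positive category every identity forms a cyclic class by itself. We call the other classes \textbf{non-trivial}.

\begin{definition}\label{finite}
Let $\Pi$ be positive. A \textbf{factorisation} in a cyclic class $\beta$ is a composable sequence $(x_1,\ldots,x_r)$ in $\Pi_+$ with $r\geq 1$ and $x_1\cdots x_r\in\beta$. We say that $\beta$ is \textbf{finite} if there are only finitely many factorisations in $\beta$. If $\beta$ is finite and non-trivial, $\rho(\beta)$ denotes the greatest length of a factorisation in $\beta$.
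\end{definition}

Suppose that $\beta$ is finite and non-trivial and that $\gamma^d=\beta$. Repeating a factorisation in $\gamma$ exactly $d$ times gives a factorisation in $\beta$. Therefore there are only finitely many such pairs $(\gamma,d)$, each $\gamma$ is finite, and
\begin{equation}\label{roots}
\rho(\beta)\geq d\rho(\gamma).
\end{equation}

\begin{definition}
Let $A$ be a right artinian ring and $\Pi$ a positive category. A \textbf{$\Pi$-grading} of $A$ is a decomposition $A=\bigoplus_x A_x$, indexed by the morphisms of $\Pi$, such that
\begin{enumerate}
\item $A_xA_y\subseteq A_{xy}$ if $x$ and $y$ are composable, and $A_xA_y=0$ otherwise;
\item each $D_i:=A_{1_i}$ is a division ring, and the units $e_i$ of the $D_i$ add up to $1$;
\item the radical of $A$ is $J=\bigoplus_{x\in\Pi_+}A_x$.
\end{enumerate}
The associated \textbf{Cartan element} is
$$c_A=\sum_x \dim_{D_{t(x)}}(A_x)\,x\ \in\ \Zbb\Pi.$$
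We say that $A$ is \textbf{elementary} over a field $\Kbb$ if it is a finite dimensional $\Kbb$-algebra, the $A_x$ are subspaces, and $D_i=\Kbb e_i$ for all $i$.
\end{definition}

The $(i,j)$-entry of $\varepsilon(c_A)$ is the dimension of $e_iAe_j$ over $D_j$. Thus $\varepsilon(c_A)$ is the Cartan matrix $C_A$ of $A$. The next lemma is the analogue for categories of a result on monoids in \cite{S}.

\begin{lemma}\label{unit}
Let $A$ be a $\Pi$-graded right artinian ring of finite global dimension. Then $c_A$ is a unit of $\Zbb\Pi$ in each of the following cases.
\begin{enumerate}
\item $A$ is elementary over a field.
\item There is a faithful functor from $\Pi$ to a group.
\end{enumerate}
\end{lemma}

\begin{proof}
A graded module is a module $M=\bigoplus_xM_x$ with $M_x=M_xe_{t(x)}$ and $M_xA_y\subseteq M_{xy}$ for composable $x,y$. If $M$ has finite length, put $[M]=\sum_x\dim_{D_{t(x)}}(M_x)\,x$. Let $P(x)$ be the module $e_{t(x)}A$, graded by $P(x)_z=\bigoplus_{xy=z}A_y$. Then $[P(x)]=xc_A$.

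Lifting a homogeneous basis of $M/MJ$, we obtain a projective cover of $M$ by a finite sum of modules $P(x)$, and its kernel is graded. Apply this repeatedly to the simple module $e_iA/e_iJ$, placed in degree $1_i$. The process terminates, so $1_i\in\Zbb\Pi c_A$ for all $i$. Hence $uc_A=1$ for some $u\in\Zbb\Pi$.

In case (1), the same argument for left modules gives a right inverse. In case (2), the ring $\Zbb\Pi$ embeds in $M_n(\Zbb G)$ for a group $G$. By a theorem of Kaplansky (\cite{Kap}), one-sided inverses in this matrix ring are two-sided.
\end{proof}

\subsection{The Dennis trace}
A \textbf{pointed category} $\Pcal$ is a category enriched in pointed sets, and we always assume that it has finitely many objects. The ring $\Zbb\Pcal$ has the non-zero morphisms as a basis. The \textbf{cyclic nerve} $N^{cy}\Pcal$ is the pointed cyclic set whose $m$-simplices are the base point and the closed composable sequences $(x_0,\ldots,x_m)$ of non-zero morphisms. Faces compose cyclically adjacent entries, and degeneracies insert identities. An ordinary category becomes pointed by adjoining zero morphisms. The components of its cyclic nerve, apart from the base point, are then indexed by the cyclic classes.

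Let $\Sbb$ be the sphere spectrum, so that $\pi_1\Sbb=\Zbb/2$. We use the following standard facts.

\begin{theorem}\cite{Wa1,BHM,DGM,BM}\label{trace}
For a pointed category $\Pcal$ there is a homomorphism
$$tr:K_1(\Zbb\Pcal)\longrightarrow\pi_1\big(\Sigma^\infty|N^{cy}\Pcal|\big),$$
natural with respect to pointed functors, with the following properties.
\begin{enumerate}
\item For the trivial group, $tr:K_1(\Zbb)\ra\pi_1\Sbb$ is an isomorphism.
\item For a group $G$ and $g\in G$, the trace of the class of $g$ in $K_1(\Zbb G)$ comes from the component of the cyclic nerve indexed by the unit of $G$.
\end{enumerate}
\end{theorem}

Let us indicate how this formulation is obtained from the literature. The map $tr$ is the Dennis trace $K\ra THH$ of the spectral category $\Sigma^\infty\Pcal$, in degree one. This spectral category is connective, so its group $K_1$ is $K_1(\Zbb\Pcal)$, and its topological Hochschild homology is $\Sigma^\infty|N^{cy}\Pcal|$. Statement (1) holds because the composite $\Sbb\ra K(\Sbb)\ra THH(\Sbb)=\Sbb$ is the identity. Statement (2) holds because the trace restricts on $BG$ to the inclusion of the constant loops into the free loop space of $BG$.

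Now let $\Pi$ be an ordinary category with finitely many objects. Collapsing each component of the cyclic nerve to a point turns $tr$ into a homomorphism
$$\lambda=(\lambda_\beta)_\beta:K_1(\Zbb\Pi)\longrightarrow\bigoplus_\beta\Zbb/2,$$
where $\beta$ runs through the cyclic classes. It is natural in $\Pi$, a functor acting on the right-hand side by summation over its fibres.

Recall that the \textbf{Whitehead group} $Wh(G)$ is the quotient of $K_1(\Zbb G)$ by the classes of the units $\pm g$ with $g\in G$. It vanishes for the trivial group, for free groups and torsion-free one-relator groups (\cite{Wa2}), for torsion-free hyperbolic groups and torsion-free CAT(0) groups (\cite{BLR,BL}), and for torsion-free solvable groups (\cite{We}).

\section{Signs arising from cyclic classes}
Throughout this section, $\Pi$ is a positive category. We first describe which cyclic classes can affect the determinant.

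\begin{proposition}\label{sign}
Let $c$ be a unit of $\Zbb\Pi$ and $h:\Pi\ra G$ a functor to a group with $Wh(G)=0$. Then
$$\det\varepsilon(c)=(-1)^\nu,\qquad\text{where}\quad \nu=\sum_{h(\beta)=1}\lambda_\beta(c).$$
\end{proposition}

\begin{proof}
Let $u\in K_1(\Zbb G)$ be the class of the matrix $h_*(c)$. By naturality, the component of $\lambda(u)$ at the unit of $G$ equals $\nu$.

Since $Wh(G)=0$, the element $u$ is the class of $\pm g$ for some $g\in G$. The class of $-1$ comes from the trivial subgroup. Together with Theorem \ref{trace}(2), this shows that all other components of $\lambda(u)$ vanish. So $\nu$ is the sum of all components of $\lambda(u)$.

Applying naturality to $G\ra 1$, we see that this sum is the trace of the class of $\varepsilon(c)$ in $K_1(\Zbb)$. By Theorem \ref{trace}(1), it is non-zero precisely when $\det\varepsilon(c)=-1$.
\end{proof}

Next, we study $\lambda_\beta$ for a finite class $\beta$. Consider an element
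\begin{equation}\label{form}
c=1+\sum_{x\in\Pi_+}c_xx\ \in\ \Zbb\Pi .
\end{equation}
For a finite non-trivial class $\gamma$, we set
$$t_r(\gamma)=\sum_{(x_1,\ldots,x_r)}c_{x_1}\cdots c_{x_r}\qquad\text{and}\qquad \ell_\gamma(c)=\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\,t_r(\gamma),$$
where the first sum runs over the factorisations of length $r$ in $\gamma$. Thus $\ell_\gamma(c)$ is the total coefficient of $\gamma$ in the formal logarithm of $c$.

\begin{proposition}\label{vanishing}
Let $c$ be a unit of $\Zbb\Pi$ of the form \eqref{form}.
\begin{enumerate}
\item If $\beta$ is the class of an identity, then $\lambda_\beta(c)=0$.
\item If $\ell_\gamma(c)=0$ for all finite non-trivial classes $\gamma$, then $\lambda_\beta(c)=0$ for all finite classes $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a finite class $\beta$. Let $I$ be the set of all $x\in\Pi_+$ such that no composite $yxz$ lies in $\beta$. It is closed under composition with arbitrary morphisms on either side. Collapsing $I$ to zero gives a pointed category $\Pcal$, and
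$$\Zbb\Pcal=\Zbb^n\oplus\mfrak,$$
where $\mfrak$ has basis $\Pi_+\setminus I$. As $\beta$ is finite, this basis is finite and the ideal $\mfrak$ is nilpotent. Let $\bar c\in1+\mfrak$ be the image of $c$.

\textbf{Step 1: Passing to the quotient.} We claim that $\lambda_\beta$ factors through $K_1(\Zbb\Pcal)$. Define a map $N^{cy}\Pcal\ra S^0$ by sending a sequence to the non-base point if its composite in $\Pi$ lies in $\beta$, and to the base point otherwise. This map is simplicial. Indeed, if the composite lies in $\beta$, then no face has an entry in $I$. Moreover, faces and degeneracies do not change the cyclic class of the composite.

The composite $N^{cy}\Pi\ra N^{cy}\Pcal\ra S^0$ is the map used to define $\lambda_\beta$, so the claim follows by naturality of $tr$. If $\beta$ is the class of an identity, then $I=\Pi_+$ and $\bar c=1$. This proves (1). For (2), it suffices to show that the class $[\bar c]$ in $K_1(\Zbb\Pcal)$ is zero.

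\textbf{Step 2: Generators.} Each power of $\mfrak$ is spanned by morphisms. Working modulo these powers in turn, we can write $\bar c$ as a product of factors $(1-x)^{\pm1}$ with $x\in\Pi_+\setminus I$.

Recall that $[1-ab]=[1-ba]$ in $K_1$ whenever $1-ab$ is a unit. If $x$ is not an endomorphism, taking $a=1_{s(x)}$ and $b=x$ gives $[1-x]=0$. If $x$ is an endomorphism, then $[1-x]$ depends only on the cyclic class of $x$, and it is zero if this class meets $I$.

Let $\Gamma$ be the set of non-trivial classes disjoint from $I$. Such a class is contained in the finite set $\Pi_+\setminus I$, whose members have only finitely many factorisations. So all classes in $\Gamma$ are finite. Choose $x_\gamma\in\gamma$ for each $\gamma\in\Gamma$. Then
$$[\bar c]=\sum_{\gamma\in\Gamma}m_\gamma[1-x_\gamma],$$
where $m_\gamma$ is the sum of the exponents of those factors $1-x$ with $x\in\gamma$.

\textbf{Step 3: Computing the exponents.} Let $\tau:\Qbb\otimes\mfrak\ra\Qbb^\Gamma$ be the linear map which sends a morphism to its cyclic class if it is an endomorphism with class in $\Gamma$, and to zero otherwise. It vanishes on commutators. By the Baker--Campbell--Hausdorff formula, $\tau\circ\log$ is a group homomorphism on $1+\mfrak$.

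If $x$ is not an endomorphism, or if its class meets $I$, then $\tau$ kills all powers of $x$. Hence
$$\tau(\log\bar c)=-\sum_{\gamma\in\Gamma}m_\gamma\sum_{d\geq1}\frac{\gamma^d}{d},$$
where classes outside $\Gamma$ are read as zero. On the other hand, no entry of a factorisation in a class $\gamma\in\Gamma$ lies in $I$. So the coefficient of $\gamma$ in $\tau(\log\bar c)$ is $\ell_\gamma(c)=0$.

Suppose that some $m_\gamma$ is non-zero, and choose such a $\gamma$ with $\rho(\gamma)$ minimal. By \eqref{roots}, the coefficient of $\gamma$ in the displayed sum is $-m_\gamma$, a contradiction. Thus $[\bar c]=0$.
\end{proof}

Part (1) of the proposition already yields a result for arbitrary artinian rings.

\begin{theorem}\label{artinian}
Let $A$ be a $\Pi$-graded right artinian ring of finite global dimension. If there is a faithful functor $h:\Pi\ra G$ to a group with $Wh(G)=0$, then $\det C_A=1$.
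\end{theorem}

\begin{proof}
By Lemma \ref{unit}(2), the element $c_A$ is a unit. Since $h$ is faithful, the only classes with $h(\beta)=1$ are those of the identities. Now apply Proposition \ref{vanishing}(1) and Proposition \ref{sign}.
\end{proof}

Let $A=\bigoplus_{g\in G}A_g$ be a right artinian ring graded by a group $G$. Assume that the radical $J$ is a graded ideal, and that $A=(D_1\times\cdots\times D_n)\oplus J$ for division rings $D_i\subseteq A_1$ with units $e_i$. The associated \textbf{Galois covering} has the objects $(i,g)$, and its morphisms from $(i,g)$ to $(j,gg')$ are the elements of $e_iA_{g'}e_j$. A \textbf{walk} from $i_0$ to $i_r$ is a sequence $i_0,g_1,i_1,\ldots,g_r,i_r$ with $r\geq1$ and $e_{i_{l-1}}J_{g_l}e_{i_l}\neq0$ for all $l$. Its \textbf{holonomy} is $g_1\cdots g_r$. The covering is \textbf{triangular} if no closed walk has holonomy $1$. This says that the covering has no oriented cycles of non-zero radical morphisms.

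\begin{corollary}\label{triangular}
Let $A$ be a right artinian ring of finite global dimension. If $A$ has a triangular Galois covering with group $G$ and $Wh(G)=0$, then $\det C_A=1$.
\end{corollary}

\begin{proof}
Let $\Pi$ be the category whose morphisms from $i$ to $j$ are the holonomies of the walks from $i$ to $j$, together with the unit of $G$ if $i=j$. Since the covering is triangular, $\Pi$ is positive and $e_iA_1e_i=D_i$. So the spaces $e_iA_ge_j$ define a $\Pi$-grading of $A$. The obvious functor $\Pi\ra G$ is faithful.
\end{proof}

For $G=\Zbb$, the corollary includes the case of a positive grading whose positive part is the radical. In general, $G$ need not be ordered, and it need not admit any non-zero homomorphism to an abelian group.

\section{Finite cyclic classes over finite dimensional algebras}
In this section, $A$ is a $\Pi$-graded elementary algebra over a field $\Kbb$. We verify the hypothesis of Proposition \ref{vanishing}(2) for $c=c_A$. We need two known results. The first one extends a theorem of Lenzing on $HH_0$.

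\begin{theorem}\cite[Proposition 2.5]{Ke}\label{keller}
If $A$ has finite global dimension, then the inclusion $\Kbb e_1\times\cdots\times\Kbb e_n\subseteq A$ induces an isomorphism in Hochschild homology.
\end{theorem}

For the second one, suppose that $\Kbb$ has characteristic $p>0$ and let $H$ be a finite $p$-group. The \textbf{Brauer quotient} of a $\Kbb H$-module $U$ at a subgroup $L$ is the quotient of $U^L$ by the images of the transfers from proper subgroups of $L$. This is an additive functor. If $U$ has a basis permuted by $H$, then its Brauer quotient has the $L$-fixed basis elements as a basis. For a map between such modules, the induced map is given by the submatrix with rows and columns indexed by the fixed basis elements.

\begin{theorem}\cite{B}\label{bouc}
A bounded complex of direct summands of finite dimensional permutation $\Kbb H$-modules is contractible if its Brauer quotients at all subgroups of $H$, including the trivial one, are acyclic.
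\end{theorem}

We also use the basic properties of cyclic objects from \cite{Lo}, and of edgewise subdivision from \cite[Section 1]{BHM}. The identification of the Brauer quotients in Step 2 below follows the idea of Kaledin's noncommutative Cartier isomorphism (\cite{Ka}). The count in Step 4 is a version of the formula of \cite{I}.

\begin{proposition}\label{logarithm}
If $A$ has finite global dimension, then $\ell_\beta(c_A)=0$ for every finite non-trivial class $\beta$.
\end{proposition}

\begin{proof}
Choose a basis of $A$ consisting of the idempotents $e_i$ and of homogeneous elements of $J$, which we call radical letters. Let $M$ be the cyclic module with
$$M_m=\bigoplus_{i_0,\ldots,i_m}e_{i_0}Ae_{i_1}\otimes e_{i_1}Ae_{i_2}\otimes\cdots\otimes e_{i_m}Ae_{i_0}.$$
It computes the Hochschild homology of $A$, and it has the closed composable sequences of basis elements as a basis. Sorting these sequences by the cyclic class of their degree, we obtain a decomposition $M=\bigoplus_\gamma M^\gamma$ of cyclic modules. The trivial classes account for the Hochschild homology of $\Kbb e_1\times\cdots\times\Kbb e_n$. So Theorem \ref{keller} gives
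\begin{equation}\label{acyclic}
HH_*(M^\gamma)=0\quad\text{for all non-trivial classes }\gamma.
\end{equation}

\textbf{Step 1: A filtration.} The sequences with at most $r$ radical letters span a cyclic submodule of $M^\beta$. These submodules form a finite filtration, since no sequence has more than $\rho(\beta)$ radical letters. The associated graded object is the reduced linearisation $\Kbb[Y]$ of a pointed cyclic set $Y$. The simplices of $Y$ are the base point and the basis sequences of $M^\beta$, and a face which multiplies two radical letters is sent to the base point.

Let $T_r(\beta)$ be the set of closed composable sequences of $r$ radical letters whose degree lies in $\beta$. It has $t_r(\beta)$ elements, and the cyclic group $C_r$ acts on it by rotation. An element $y\in T_r(\beta)$ with stabiliser $C_y$ generates a cyclic subset of $Y$. This subset is the quotient of the standard cyclic $(r-1)$-simplex by its boundary and by $C_y$. Consequently (compare \cite[Section 7]{HM}), there is an $S^1$-equivariant homeomorphism
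\begin{equation}\label{wedge}
|Y|\ \cong\ \bigvee_{r\geq1}\ \bigvee_{y\in T_r(\beta)/C_r}S^1_+\wedge_{C_y}\big(\Delta^{r-1}/\partial\Delta^{r-1}\big),
\end{equation}
where $C_y$ permutes the vertices of $\Delta^{r-1}$ cyclically. This is a finite wedge. Away from the base point, all isotropy groups are finite of order at most $\rho(\beta)$. We denote by $\chi_\beta$ the reduced Euler characteristic of the orbit space $|Y|/S^1$.

\textbf{Step 2: An acyclic quotient.} If $\Kbb$ has characteristic zero, put $q=1$. If it has characteristic $p$, let $q$ be a power of $p$ with $q\geq\rho(\beta)$. Consider the edgewise subdivision $sd_qM^\beta$, whose term of degree $m$ is $M^\beta_{q(m+1)-1}$. We picture a basis sequence as an array with $q$ rows and with columns numbered $0,\ldots,m$. A face multiplies two adjacent entries in each row, the last face multiplying the end of each row with the beginning of the next. A degeneracy inserts a column of idempotents.

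The group $C_q$ acts simplicially by rotating the rows, and the coinvariants
$$N=(sd_qM^\beta)_{C_q}$$
form a cyclic module. We claim that $HH_*(N)=0$. For $q=1$ this is \eqref{acyclic}, so let $\Kbb$ have characteristic $p$.

The normalised complex $X$ of $sd_qM^\beta$ consists of direct summands of finite dimensional permutation modules. It is bounded, because for $m>\rho(\beta)$ one of the columns $1,\ldots,m$ contains only idempotents, which makes the array degenerate.

Let $d$ divide $q$. The arrays fixed by $C_d$ are the $d$-fold repetitions $y^d$ of the basis arrays $y$ of $sd_{q/d}M^\gamma$, where $\gamma$ runs through the classes with $\gamma^d=\beta$. The coefficient of $z^d$ in a face of $y^d$ is a product of $q$ structure constants of $A$. It is the $d$-th power of the coefficient of $z$ in the corresponding face of $y$. The same holds for degeneracies. Hence the Brauer quotient of $sd_qM^\beta$ at $C_d$ is obtained from
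$$\bigoplus_{\gamma^d=\beta}sd_{q/d}M^\gamma$$
by extending scalars along the field homomorphism $a\mapsto a^d$. Edgewise subdivision does not change homology, so this simplicial module is acyclic by \eqref{acyclic}.

Normalisation commutes with additive functors. Therefore all Brauer quotients of $X$ are acyclic, and $X$ is contractible by Theorem \ref{bouc}. So its complex of coinvariants, which is the normalised complex of $N$, is acyclic. This proves the claim.

\textbf{Step 3: The Euler characteristic vanishes.} By Step 2 and Connes' exact sequence, the cyclic homology $HC_*(N)$ is zero. The filtration of Step 1 is spanned by subsets of a basis, and these subsets are stable under $C_q$. So it induces a finite filtration of $N$ with associated graded object $\Kbb[(sd_qY)/C_q]$.

The cyclic homology of this linearised cyclic set is the reduced Borel homology of its realisation (\cite[Theorem 7.2.3]{Lo}). The realisation is $|Y|/C_q$, with the action of the circle $S^1/C_q$. By the choice of $q$, the isotropy groups of this action away from the base point have orders invertible in $\Kbb$. Hence the Borel homology is the homology of the orbit space, and
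$$HC_*\big(\Kbb[(sd_qY)/C_q]\big)\ \cong\ \widetilde H_*(|Y|/S^1;\Kbb).$$
The right-hand side has finite total dimension and Euler characteristic $\chi_\beta$. It is the first page of a spectral sequence converging to $HC_*(N)=0$. Thus $\chi_\beta=0$.

\textbf{Step 4: Counting.} We compute $\chi_\beta$ from \eqref{wedge}, now with rational coefficients. The orbit of $y\in T_r(\beta)$ contributes $(-1)^{r-1}$ if $C_y$ preserves the orientation of $\Delta^{r-1}$, and zero otherwise. Rotation by $j$ places acts on the orientation by $(-1)^{(r-1)j}$. Writing $f(r,j)$ for the number of its fixed points in $T_r(\beta)$, we obtain
$$\chi_\beta=\sum_{r\geq1}\frac{1}{r}\sum_{j=1}^r(-1)^{(r-1)(j+1)}f(r,j).$$
Put $u=\gcd(r,j)$ and $d=r/u$. Then $f(r,j)=\sum_{\gamma^d=\beta}t_u(\gamma)$. Moreover, the sign equals $(-1)^{u-1}$. Indeed, if $r$ is odd then so is $u$, and if $r$ is even then $j$ and $u$ have the same parity. For given $u$ and $d$ there are $\varphi(d)$ values of $j$, where $\varphi$ is Euler's function. Therefore
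$$0=\chi_\beta=\sum_{d\geq1}\frac{\varphi(d)}{d}\sum_{\gamma^d=\beta}\ell_\gamma(c_A).$$
The term with $d=1$ is $\ell_\beta(c_A)$. By \eqref{roots}, all other terms involve finite classes $\gamma$ with $\rho(\gamma)<\rho(\beta)$. The proposition follows by induction on $\rho(\beta)$.
\end{proof}

We can now prove our main result on finite dimensional algebras.

\begin{theorem}\label{main}
Let $A$ be a $\Pi$-graded elementary algebra of finite global dimension over an arbitrary field. Suppose that there is a functor $h:\Pi\ra G$ to a group with $Wh(G)=0$ such that every cyclic class $\beta$ with $h(\beta)=1$ is finite. Then $\det C_A=1$.
\end{theorem}

\begin{proof}
The element $c_A$ is a unit by Lemma \ref{unit}(1). By Propositions \ref{logarithm} and \ref{vanishing}(2), we have $\lambda_\beta(c_A)=0$ for every finite class $\beta$. So the sum $\nu$ in Proposition \ref{sign} is zero.
\end{proof}

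\begin{remark}\label{limit}
Without the finiteness assumption, the same proof shows that $\det C_A=(-1)^\nu$, where $\nu$ is the sum of the $\lambda_\beta(c_A)$ over the \emph{infinite} classes with $h(\beta)=1$. We do not know how to control these terms. The invertibility of $c_A$ alone is not enough. For the monoid $\{1,x\}$ with $x^2=x$, the element $1-2x$ is a unit and $\varepsilon(1-2x)=-1$.
\end{remark}

\section{Quivers with relations}
Let $A=\Kbb Q/I$, where $Q$ is a finite quiver and $I$ is an admissible ideal. Let $\Rcal$ be a set of generators of $I$, each of which is a linear combination of parallel paths of length at least two. An \textbf{elementary move} replaces, inside a path, one of the paths occurring in some element of $\Rcal$ by another path occurring in the same element. Paths modulo elementary moves form a positive category $\Pi_{\Rcal}$, and $A$ is $\Pi_{\Rcal}$-graded.

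The cyclic classes of $\Pi_{\Rcal}$ correspond to the classes of oriented cycles of $Q$ under elementary moves and rotations. A class is finite in the sense of Definition \ref{finite} if it contains only finitely many oriented cycles. Taking the trivial group in Theorem \ref{main}, we obtain the following.

\begin{corollary}\label{moves}
Let $A=\Kbb Q/I$ have finite global dimension. If elementary moves and rotations transform each oriented cycle of $Q$ into only finitely many others, then $\det C_A=1$.
\end{corollary}

Now let $h$ assign an element of a group $G$ to each arrow of $Q$, in such a way that $I$ is homogeneous. The corresponding Galois covering $(\widetilde Q,\widetilde I)$ has vertices $(i,g)$ and arrows $(a,g):(s(a),g)\ra(t(a),gh(a))$. The ideal $\widetilde I$ is generated by the lifts of the homogeneous relations (see \cite{MP}). An oriented cycle $w$ of $Q$ lifts to an oriented cycle precisely when $h(w)=1$.

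\begin{corollary}\label{coverings}
Let $A=\Kbb Q/I$ have finite global dimension, and let $(\widetilde Q,\widetilde I)$ be a Galois covering whose group $G$ satisfies $Wh(G)=0$. Then $\det C_A=1$ in each of the following cases.
\begin{enumerate}
\item The quiver $\widetilde Q$ has no oriented cycles.
\item The ideal $\widetilde I$ is homogeneous for some assignment of positive integer degrees to the arrows of $\widetilde Q$, not necessarily invariant under $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Rcal$ be the set of non-zero elements of $I$ having no proper non-empty subsum in $I$. These elements span $I$. Each of them is a combination of parallel paths on which $h$ is constant, so $h$ defines a functor $\Pi_{\Rcal}\ra G$. By Theorem \ref{main}, it suffices to show that every oriented cycle $w$ with $h(w)=1$ has a finite class. In case (1) there are no such cycles of positive length.

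In case (2), a lift of an element of $\Rcal$ has no proper non-empty subsum in $\widetilde I$, because the projection maps $\widetilde I$ into $I$. So all its paths have the same degree. Lift $w$ to a cycle $\widetilde w$ of $\widetilde Q$. Any sequence of elementary moves and rotations starting at $w$ lifts to a sequence starting at $\widetilde w$, and each step preserves the degree. Hence the length of every cycle in the class of $w$ is at most the degree of $\widetilde w$. As $Q$ is finite, so is the class.
\end{proof}

We finish with a condition that can be read off from the relations and imposes nothing on their lengths. Call a set $\Ucal$ of paths \textbf{overlap-free} if no member is a proper subpath of a member, and no proper initial subpath of positive length of a member is a terminal subpath of a member.

\begin{corollary}\label{overlap}
Let $A=\Kbb Q/I$ have finite global dimension. Suppose that $I$ is generated by an arbitrary set of paths together with finitely many relations whose paths form an overlap-free set $\Ucal$. Then $\det C_A=1$.
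\end{corollary}

\begin{proof}
Consider the occurrences of members of $\Ucal$ as subpaths of rotations of a given cycle. Since $\Ucal$ is overlap-free, distinct occurrences occupy disjoint positions. An elementary move replaces one occurrence by another one, so it neither creates nor destroys any further occurrence. Thus the number of occurrences and the number of arrows outside them are constant on each class. This bounds the length of the cycles in a class, and Corollary \ref{moves} applies.
\end{proof}

\begin{example}
Let $Q$ have two vertices, arrows $a_1,a_2:1\ra2$ and arrows $b_1,b_2:2\ra1$. Let $I$ be generated by
$$b_1a_1,\qquad b_2a_1,\qquad b_2a_2,\qquad a_2b_1-a_1b_1a_2b_2.$$
The paths which are increasing for the order $a_1<b_1<a_2<b_2$ form a basis of $A=\Kbb Q/I$. The graded algebra associated with the radical filtration is the monomial algebra in which all decreasing paths of length two vanish. There are no long decreasing paths, so this monomial algebra has finite global dimension, and hence so does $A$.

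No assignment of positive degrees to the arrows makes the last relation homogeneous, since it would force $\deg a_1+\deg b_2=0$. On the other hand, the set $\{a_2b_1,\ a_1b_1a_2b_2\}$ is overlap-free. So the hypothesis of Corollary \ref{overlap} is satisfied by presentations with oriented cycles which admit no positive grading of the arrows.
\end{example}

\end{document}
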